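\documentclass[a4paper, oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Fp{\mathbb{F}_p}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\HC{\mathcal{H}}
\def\h{\mathfrak{h}}
\def\D{\mathsf{D}}
\def\Lie{\mathsf{L}}
\def\m{\mathsf{m}}
\def\Car{\mathsf{C}}
\def\Aut{\operatorname{Aut}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Sp{\operatorname{Sp}}
\def\Tr{\operatorname{Tr}}
\def\tr{\mathrm{tr}}
\def\ev{\operatorname{ev}}
\def\id{\mathrm{id}}

\begin{document}

\title[Homology cylinders and Morita's trace classes]
{Homology cobordism group of homology cylinders and vanishing of Morita's trace classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

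\begin{abstract}
The homology cobordism group of homology cylinders acts on the nilpotent quotients of a free group. From this action and his trace maps, Morita constructed rational cohomology classes of the group. He conjectured that certain classes $\tilde t_3,\tilde t_5,\ldots$ of degree two are zero on the smooth group, but nonzero on its quotient by the group of homology 3-spheres. This would yield additive invariants of homology 3-spheres. We prove the first assertion and disprove the second. More generally, every class of Morita's construction which involves a trace vanishes, in all degrees and all genera, and what remains is stably the algebra of Mumford--Morita--Miller classes. The corresponding statement for the graded Lie algebra is false. We prove the vanishing modulo every odd prime, by applying the Cartier operator to an identity between twisted Euler classes.
\end{abstract}

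\maketitle

\section{Introduction}
Write $\Sigma_{g,1}$ for the compact oriented surface of genus $g\geq1$ with connected boundary. A \emph{homology cylinder} over $\Sigma_{g,1}$ is a 3-manifold with the boundary and the homology of $\Sigma_{g,1}\times[0,1]$. These manifolds come from the surgery theory of Goussarov~\cite{Go} and Habiro~\cite{Habi}. Garoufalidis and Levine~\cite{GL,L01} showed that their homology cobordism classes form a group $\HC_{g,1}$ containing the mapping class group $\M_{g,1}$. There is a smooth and a topological version. The smooth one contains the homology cobordism group $\Theta^3$ of homology 3-spheres as a central subgroup, and we put $\overline\HC_{g,1}:=\HC^{\mathrm{smooth}}_{g,1}/\Theta^3$.

Let $F:=\pi_1(\Sigma_{g,1})$, $H:=H_1(\Sigma_{g,1};\Z)$ and $H_\Q:=H\otimes\Q$, and let $F=F_1\supset F_2\supset\cdots$ be the lower central series. The extended Johnson homomorphism $\tilde\eta_k$ maps $\HC_{g,1}$ onto an explicit subgroup $\G_k$ of $\Aut(F/F_k)$ \cite{GL}. Song~\cite{So} determined the corresponding images for any number of boundary components and related them to Milnor and Orr invariants. So these quotients are understood, and one would like to know which of their cohomology classes survive on $\HC_{g,1}$. There are homomorphisms
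\begin{equation}\label{eqn:groups}
\HC^{\mathrm{smooth}}_{g,1}\longrightarrow\overline\HC_{g,1}\longrightarrow\HC^{\mathrm{top}}_{g,1}\longrightarrow\G:=\varprojlim\G_k ,
\end{equation}
the second by Freedman's theorem~\cite{Fr}. All groups, including $\G$, are regarded as discrete. Morita~\cite{Mo06,Mo08} constructed the following (see Section~\ref{subsec:trace}):
\begin{itemize}
\item the Johnson class $\tau\in H^1(\G;\Lambda^3H_\Q)$;
\item the trace classes $\tr_a\in H^1(\G;S^aH_\Q)$ for $a=3,5,7,\ldots$;
\item the algebra homomorphism $\rho^*\colon(\Lambda^*V^\vee)^{\Sp}\to H^*(\G;\Q)$ which evaluates invariant forms on cup products of these classes.
\end{itemize}
Here $V=\Lambda^3H_\Q\oplus S^3H_\Q\oplus S^5H_\Q\oplus\cdots$ and $V^\vee$ is its graded dual. We show that the traces contribute nothing to the image of $\rho^*$.

\subsection{Morita's conjecture}
The intersection form induces a skew-symmetric form on $S^{2k+1}H_\Q$. Applied to $\tr_{2k+1}\cup\tr_{2k+1}$, it gives a class
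\[
\tilde t_{2k+1}\in H^2(\G;\Q),\qquad k\geq1 .
\]
Morita conjectured \cite[Section~11]{Mo06} (see also \cite{Mo08}) that $\tilde t_{2k+1}$ is zero on $\HC^{\mathrm{smooth}}_{g,1}$ and nonzero on $\overline\HC_{g,1}$. By the exact sequence
\[
\Hom(\Theta^3,\Q)\longrightarrow H^2(\overline\HC_{g,1};\Q)\longrightarrow H^2(\HC^{\mathrm{smooth}}_{g,1};\Q),
\]
each $\tilde t_{2k+1}$ would then come from a nonzero homomorphism $\Theta^3\to\Q$.

The evidence for nonvanishing comes from the Lie algebra $\h$ of symplectic derivations, which is the rational graded Lie algebra of the tower $\{\G_k\}$. The same formula defines $t_{2k+1}\in H^2(\h)$. For large $g$, Kontsevich's theorem~\cite{Ko} turns $t_{2k+1}$ into the $k$th Morita class in the homology of the outer automorphism group of a free group. That class is nonzero for $k=1,2,3$ by \cite{Mo99,CV,Gr}. The groups behave differently.

\begin{theorem}\label{theorem:conjecture}
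For all $g\geq1$ and $k\geq1$, the class $\tilde t_{2k+1}$ is zero on each of the four groups in~\eqref{eqn:groups}. In fact, for all odd $a,b\geq3$, the class $\tr_a\cup\tr_b$ is sent to zero by the single contraction
\[
S^aH_\Q\otimes S^bH_\Q\longrightarrow S^{a-1}H_\Q\otimes S^{b-1}H_\Q .
\]
\end{theorem}

Thus the vanishing half of the conjecture is true, the nonvanishing half is false, and these classes give no invariants of $\Theta^3$ in the proposed way.

On the Torelli part $\HC_{g,1}[2]$, where $\HC_{g,1}[k]:=\Ker\tilde\eta_k$, there is no further relation for the product of two given traces.

\begin{theorem}\label{theorem:sharp}
Let $g\geq4$ and let $3\leq a\leq b$ be odd. Evaluation of $\tr_a\cup\tr_b$ maps $H_2(\HC_{g,1}[2];\Q)$ onto the kernel of the above contraction if $a<b$, and onto the intersection of this kernel with $\Lambda^2S^aH_\Q$ if $a=b$.
\end{theorem}

\subsection{Classes of higher degree}
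The source of $\rho^*$ is the direct sum of the subalgebra $(\Lambda^*(\Lambda^3H_\Q)^*)^{\Sp}$ and the ideal $\mathcal J$ of invariants having at least one factor $(S^aH_\Q)^*$. In the Lie algebra setting, $\mathcal J$ produces the generalized Morita classes of \cite{Mo99,CV}. For the mapping class group, Kawazumi and Morita~\cite{KM} proved that the first summand gives exactly the algebra generated by the Mumford--Morita--Miller classes $e_j$. The traces vanish on the mapping class group and are nonzero on $\HC_{g,1}$ for $g\geq2$, so a much larger algebra could be expected for $\HC_{g,1}$.

\begin{theorem}\label{theorem:image}
For all $g\geq1$ we have $\rho^*(\mathcal J)=0$, and the image of $\rho^*$ is generated by classes $\tilde e_j\in H^{2j}(\G;\Q)$, one for each $j\geq1$.

In any fixed range of degrees, if $g$ is large enough, then the image of $\rho^*$ on each group in~\eqref{eqn:groups} is the polynomial algebra on the $\tilde e_j$, and it restricts isomorphically to $\Q[e_1,e_2,\ldots]\subset H^*(\M_{g,1};\Q)$.
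\end{theorem}

\subsection{Secondary invariants}
The vanishing need not occur on any single $\G_m$. It therefore gives homology cobordism invariants which depend on the whole lower central series. Let $z_k$ be the cocycle for $\tilde t_{2k+1}$ given in~\eqref{eqn:cocycle}.

\begin{theorem}\label{theorem:secondary}
For each $k\geq1$ there is a function $\nu_k\colon\HC_{g,1}\to\Q$ which vanishes on $\bigcap_m\HC_{g,1}[m]$ and satisfies
\[
\nu_k(MN)=\nu_k(M)+\nu_k(N)+z_k(M,N).
\]
Its restriction to $\HC_{g,1}[2k+3]$ is a homomorphism invariant under conjugation by $\HC_{g,1}$.

Suppose that $t_{2k+1}\neq0$ in $H^2(\h)$, as is the case for $k\leq3$ and large $g$. Then $\tilde t_{2k+1}\neq0$ in $H^2(\G_m;\Q)$ for every $m\geq2k+3$, and $\nu_k$ is nonzero on $\HC_{g,1}[m]$ for every $m$.
\end{theorem}

\subsection{Method and earlier work}
We attach an Euler class $e_\chi$ to each unipotent character $\chi$ of $H$. A contraction formula shows that the fibre integrals of $e_{\chi_1}e_{\chi_2}$ and $e_{\chi_1}e_{\chi_3}$ agree when $\chi_1\chi_2\chi_3=1$. We also express $e_\chi$ by the logarithmic derivative of the determinant of the Magnus representation, whose Taylor coefficients are the traces. Modulo a prime, logarithmic derivatives are fixed by the Cartier operator~\cite{Ca}. This operator preserves one side of our identity and removes the relevant coefficients of the other. Hence integral forms of Morita's classes are divisible by every odd prime.

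For the trivial character, the contraction formula and its use on graphs are due to Kawazumi and Morita~\cite{KM}; see also~\cite{Ka}. The link between traces and the Magnus representation is due to Morita~\cite{Mo93} and to Massuyeau and Sakasai~\cite{MS}. Sakasai~\cite{Sa} proved that homology cylinders preserve the twisted intersection form. Our formula for $e_\chi$ is an analogue of the relation between the Turaev cobracket and the Jacobian cocycle in~\cite{AKKN}. The identity for $e_{\chi_1}e_{\chi_2}$ is a group version of the $\mathrm{GL}_2(\Z)$-symmetry in rank two hairy graph homology \cite{CKV,CHKV}. In~\cite{CHKV}, many generalized Morita classes are shown to vanish already for the Lie algebra. No such argument can prove Theorem~\ref{theorem:conjecture}, since $t_3\neq0$ for large $g$.

\subsection{Organization}
Section~\ref{sec:def} reviews the classes of Morita and gives integral cocycles for the traces. Section~\ref{sec:euler} constructs the twisted Euler classes. Section~\ref{sec:relations} states the relations which they satisfy. Section~\ref{sec:proofs} proves these relations and the four theorems above.

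The notation $\HC_{g,1}$ stands for either the smooth or the topological group.

\section{Definitions and known results}\label{sec:def}
\subsection{Homology cylinders and extended Johnson homomorphisms}
Take the basepoint on $\partial\Sigma_{g,1}$. Choose a basis $x_1,\ldots,x_{2g}$ of $F$ in which the boundary loop is $\zeta=\prod_{j=1}^g[x_{2j-1},x_{2j}]$, and let $h_i\in H$ be the class of $x_i$. Let $\omega$ be the intersection form, with its sign chosen so that $\omega(h_{2j},h_{2j-1})=1$. To \emph{contract} two tensor factors $H$ means to apply $\omega$ to them. We write $\Sp$ for $\Sp(H,\omega)$. We regard $\Lambda^3H_\Q$ and $S^aH_\Q$ as spaces of tensors, with $h^a$ corresponding to $h^{\otimes a}$.

A homology cylinder is a compact oriented 3-manifold $M$, with $\partial M$ identified with the double of $\Sigma_{g,1}$, such that both inclusions $i_\pm\colon\Sigma_{g,1}\to M$ are homology equivalences. Two of them, $M$ and $N$, are homology cobordant if $M\cup_\partial(-N)$ bounds a compact oriented 4-manifold into which both include as homology equivalences. Stacking makes the classes into the group $\HC_{g,1}$. By Stallings' theorem~\cite{Sta}, $i_\pm$ induce isomorphisms on lower central quotients, and $\tilde\eta_k(M):=(i_+)_*^{-1}(i_-)_*\in\Aut(F/F_k)$.

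Let $\G_k$ be the group of automorphisms of $F/F_k$ which lift to an automorphism of $F/F_{k+1}$ fixing $\zeta$. It is denoted by $\Aut_0(F/F_k)$ in~\cite{So}. Let $\Lie_k(H)\cong F_k/F_{k+1}$ be the degree $k$ part of the free Lie ring on $H$, and put $\D_k(H):=\Ker\{H\otimes\Lie_k(H)\to\Lie_{k+1}(H)\}$.

\begin{theorem}[\cite{GL}]\label{theorem:GL}
The image of $\tilde\eta_k$ is $\G_k$. We have $\G_2=\Sp$, and for $k\geq2$ there is an exact sequence
\[
0\longrightarrow\D_k(H)\longrightarrow\G_{k+1}\longrightarrow\G_k\longrightarrow1 .
\]
\end{theorem}

An element $\phi$ of the kernel corresponds to the map $h_i\mapsto\phi(x_i)x_i^{-1}$ in $\Hom(H,\Lie_k(H))\cong H\otimes\Lie_k(H)$. Conjugation acts on $\D_k(H)$ through the natural action of $\Sp$.

\subsection{Traces and Morita's classes}\label{subsec:trace}
The space $\h:=\bigoplus_{k\geq2}\D_k(H)\otimes\Q$ is a graded Lie algebra of derivations, with $\D_{a+1}(H)\otimes\Q$ in degree $a$. Its degree one part is $\Lambda^3H_\Q$. For $D\in\D_{a+1}(H)$ write $D(h_j)=\sum_iD_{ij}\otimes h_i$ with $D_{ij}\in H^{\otimes a}$. The trace $\Tr_a(D)$ is the image of $\sum_iD_{ii}$ in $S^aH_\Q$. It vanishes on brackets, and it is rationally surjective if $a$ is odd and $g\geq2$ \cite[Theorem~6.1]{Mo93}.

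Morita~\cite{Mo08} extended these maps to crossed homomorphisms; another construction is given in~\cite{MS}. We need only their cohomology classes
\[
\tau\in H^1(\G_3;\Lambda^3H_\Q),\qquad \tr_a\in H^1(\G_{a+2};S^aH_\Q)\quad(a\geq3\text{ odd}).
\]
The class $\tau$ restricts to the inclusion on $\D_2(H)$, and $\tr_a$ restricts to $\Tr_a$ on $\D_{a+1}(H)$. These properties determine the classes, so the choice of construction does not matter.

\begin{lemma}\label{lemma:unique}
A class in $H^1(\G_3;H_\Q^{\otimes3})$ is determined by its restriction to $\D_2(H)$. For odd $a\geq3$, a class in $H^1(\G_{a+2};S^aH_\Q)$ is determined by its restriction to $\D_{a+1}(H)$.
\end{lemma}

\begin{proof}
The central element $-1\in\Sp$ acts by $-1$ on both coefficient modules, so the cohomology of $\Sp$ with these coefficients vanishes. The inflation--restriction sequence gives the first claim, and it reduces the second to
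\[
\Hom_{\Sp}(\D_j(H),S^aH_\Q)=0\qquad(2\leq j\leq a).
\]
For $j=a$, this holds because $-1$ acts trivially on $\D_a(H)$. Let $j<a$. By Zariski density we may use the action of $\Sp(H_\Q)$. The one-parameter subgroup $h_1\mapsto sh_1$, $h_2\mapsto s^{-1}h_2$ has the weight $a$ on the irreducible module $S^aH_\Q$. Its weights on $H_\Q\otimes\Lie_j(H)$ are at most $1+(j-1)<a$.
\end{proof}

We use the same letters for pullbacks of classes. The map $\rho^*$ applies an invariant multilinear form to the corresponding cup product of copies of $\tau$ and the $\tr_a$. By the first fundamental theorem of invariant theory \cite[Appendix~F]{FH}, its image is spanned by the \emph{complete contractions} of such cup products, in which all tensor factors are paired off and contracted. The subspace $\rho^*(\mathcal J)$ is spanned by the complete contractions of products containing some $\tr_a$.

\begin{theorem}\label{theorem:KM}
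For $g\geq2$, the complete contractions of powers of $\tau$ span the subalgebra of $H^*(\M_{g,1};\Q)$ generated by the classes $e_j$ of degree $2j$, $j\geq1$ \cite{KM}. In any fixed range of degrees, the $e_j$ satisfy no relation if $g$ is large enough \cite{Mi,Mo87,Har}.
\end{theorem}

\subsection{Integral cocycles for the traces}\label{subsec:Magnus}
Let $I\subset\Z F$ and $I_H\subset\Z H$ be the augmentation ideals. We write $t^h\in\Z H$ for the element given by $h\in H$, and put $\widehat R:=\varprojlim\Z H/I_H^m$. Since $F_m\subset1+I^m$, the group $\G$ acts on $\Z F/I^m$ through $\G_m$. The ideal $I$ is a free left $\Z F$-module on the $x_i-1$. Hence
\[
\varprojlim\;(\Z H/I_H^m)\otimes_{\Z F}(I/I^{m+1})
\]
is a free $\widehat R$-module on $\xi_i:=1\otimes(x_i-1)$, with a semilinear action of $\G$. The \emph{Magnus matrix} $r(\phi)$ is defined by $\phi(\xi_j)=\sum_ir_{ij}(\phi)\xi_i$. Its determinant $J(\phi)\in\widehat R^\times$ has augmentation $1$, and $J(\phi\phi')=J(\phi)\cdot\phi J(\phi')$.

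Define continuous equivariant additive maps
\[
d\colon\widehat R\to H\otimes\widehat R,\quad t^h\mapsto h\otimes t^h,
\qquad\quad
\m_a\colon\widehat R\to H^{\otimes a},\quad t^h\mapsto h^{\otimes a}.
\]
The map $d$ is a derivation, and $\m_a$ is $d^a$ followed by the augmentation $\m_0$. We obtain crossed homomorphisms
\[
\lambda:=J^{-1}dJ\colon\G\to H\otimes\widehat R,\qquad
T_a:=(\id\otimes\m_{a-1})\lambda\colon\G\to H^{\otimes a}\quad(a\geq1).
\]

\begin{lemma}\label{lemma:trace}
The values of $T_a$ are symmetric tensors, and $T_a$ factors through $\G_{a+2}$. For odd $a\geq3$, its rational cohomology class is $a!\,\tr_a$.
\end{lemma}

\begin{proof}
After the substitution $t^h=\exp h$, the tensor $T_a(\phi)$ consists of the $a$th partial derivatives of $\log J(\phi)$ at the origin. So it is symmetric and depends only on $J(\phi)$ modulo $I_H^{a+1}$. The latter is determined by the action of $\phi$ on $I/I^{a+2}$.

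Suppose that the image of $\phi$ in $\G_{a+2}$ is $D\in\D_{a+1}(H)$. Then $\phi(x_j)-x_j$ represents $D(h_j)\in H^{\otimes(a+1)}=I^{a+1}/I^{a+2}$. Thus $r_{ij}(\phi)-\delta_{ij}$ represents the image of $D_{ij}$ in $I_H^a/I_H^{a+1}$, and $J(\phi)-1$ represents $\Tr_a(D)$. It follows that $T_a(\phi)=a!\Tr_a(D)$. Now apply Lemma~\ref{lemma:unique}.
\end{proof}

In particular, with $a=2k+1$, the class $\tilde t_{2k+1}$ is represented by
\begin{equation}\label{eqn:cocycle}
z_k(\phi,\phi'):=(a!)^{-2}\,\omega^{\otimes a}\bigl(T_a(\phi),\phi T_a(\phi')\bigr).
\end{equation}

\begin{lemma}\label{lemma:primes}
Let $W$ be a $\G$-module which is free of finite rank over $\Z$. If $z\in H^n(\G;W)$ vanishes in $H^n(\G;W/pW)$ for infinitely many primes $p$, then it vanishes in $H^n(\G;W\otimes\Q)$.
\end{lemma}

\begin{proof}
Put $W^*=\Hom(W,\Z)$. Then $H^n(\G;W\otimes\Q)=\Hom(H_n(\G;W^*),\Q)$. The value of $z$ on an element of $H_n(\G;W^*)$ is an integer divisible by infinitely many primes.
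\end{proof}

\section{Fibre integration and twisted Euler classes}\label{sec:euler}
The group $\G$ acts neither on the surface nor on $F$. It does act on a complex of cochains of $F$, and this suffices to imitate integration over the fibre of a surface bundle.

\subsection{Polynomial cochains}
In this section a \emph{module} is an $(H\rtimes\G)$-module annihilated by a power of $I_H$. The group $F$ acts on it through $H$. A $\G$-module is regarded as a module with trivial action of $H$. For a module $N$ and $n\geq1$, put
\[
C^n(N):=\varinjlim_m\Hom\bigl((I/I^m)^{\otimes n},N\bigr).
\]
We regard its elements as normalized cochains of $F$, by evaluating them on the tensors $(y_1-1)\otimes\cdots\otimes(y_n-1)$ with $y_i\in F$. The usual coboundary becomes
\[
\delta c(a_1,\ldots,a_{n+1})=a_1c(a_2,\ldots,a_{n+1})+\sum_{j=1}^n(-1)^jc(a_1,\ldots,a_ja_{j+1},\ldots,a_{n+1})
\]
for $a_i\in I$. So we have complexes of $\G$-modules $C^{\geq2}(N)\subset C^{\geq1}(N)$. Let $Z^n(N)\subset C^n(N)$ be the cocycles. Then $Z^1(N)=\Hom_{\Z F}(I,N)$.

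\begin{lemma}\label{lemma:acyclic}
For $n\geq2$ we have $Z^n(N)=\delta C^{n-1}(N)$.
\end{lemma}

\begin{proof}
For $a\in I$ write $a=\sum_ib_i(x_i-1)$ with $b_i\in\Z F$, and let $a^{(i)}\in I$ be $b_i$ minus its augmentation. If $a\in I^{m+1}$ then $a^{(i)}\in I^m$. So for $n\geq2$ we can define $s\colon C^n(N)\to C^{n-1}(N)$ by
\[
sc(a_1,\ldots,a_{n-1})=(-1)^{n-1}\sum_ic(a_1,\ldots,a_{n-2},a_{n-1}^{(i)},x_i-1).
\]
Evaluate $(\delta s+s\delta)c$ on $(a_1,\ldots,a_n)$, where $a_n=\sum_ib_i(x_i-1)$. All terms cancel in pairs except
\[
\sum_i\Bigl(c\bigl(\ldots,a_{n-1}(b_i-a_n^{(i)}),x_i-1\bigr)+c\bigl(\ldots,a_{n-1},a_n^{(i)}(x_i-1)\bigr)\Bigr).
\]
Since $b_i-a_n^{(i)}$ is an integer, this equals $c(a_1,\ldots,a_n)$.
\end{proof}

The cup product of cochains of $F$ restricts to a strictly associative chain map
\begin{equation}\label{eqn:cup}
C^{\geq1}(N)\otimes C^{\geq1}(N')\longrightarrow C^{\geq2}(N\otimes N').
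\end{equation}
Indeed, it is expressed through the product and coproduct of $\Z F$ and the actions on $N$ and $N'$, all of which are $I$-adically continuous. The same applies to Steenrod's product $\cup_1$ \cite{Ste}, which has degree $-1$. Both products are $\G$-equivariant, because any two of our cochains come from some $F/F_m$, on which $\G$ acts by group automorphisms. Consequently \eqref{eqn:cup}, \emph{regarded as a map to $C^{\geq1}(N\otimes N')$}, is graded commutative up to an equivariant chain homotopy.

\subsection{Fibre integration}
Let $K^*(N):=\mathbb H^*(\G;C^{\geq1}(N))$ be the hypercohomology, that is, the cohomology of the total complex of $C^*(\G;C^{\geq1}(N))$. By the preceding paragraph there are associative, graded commutative products
\[
K^i(N)\otimes K^j(N')\longrightarrow K^{i+j}(N\otimes N').
\]
Elements of $K^*(N)$ can also be multiplied by elements of $H^*(\G;W)$, for a $\G$-module $W$. When we reorder factors, the same reordering of their coefficient modules is understood.

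For a $\G$-module $W$, define
\[
\textstyle\int\colon Z^2(W)\to W,\qquad\int\delta q:=-q(\zeta-1).
\]
This is well defined by Lemma~\ref{lemma:acyclic}, since elements of $Z^1(W)$ vanish on $\zeta-1\in I^2$. It is equivariant since $\G$ fixes $\zeta$. By the same lemma, the inclusion of $Z^2(W)$, placed in degree two, into $C^{\geq2}(W)$ is a quasi-isomorphism. We get a map
\[
\mathbb H^n(\G;C^{\geq2}(W))\cong H^{n-2}(\G;Z^2(W))\longrightarrow H^{n-2}(\G;W).
\]
Combining it with \eqref{eqn:cup} and a map of modules $N\otimes N'\to W$ gives a pairing
\[
\langle\ ,\ \rangle\colon K^i(N)\otimes K^j(N')\longrightarrow H^{i+j-2}(\G;W).
\]
It is natural in the coefficients and graded bilinear over $H^*(\G;-)$. It satisfies $\langle\alpha\beta,\gamma\rangle=\langle\alpha,\beta\gamma\rangle$, so we may write $\langle\alpha_1\cdots\alpha_n\rangle$ for $n\geq2$ without placing the comma.

\begin{lemma}\label{lemma:symmetric}
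For $n\geq3$, the expression $\langle\alpha_1\cdots\alpha_n\rangle$ is graded symmetric in $\alpha_1,\ldots,\alpha_n$.
\end{lemma}

\begin{proof}
Given two adjacent factors, place the comma so that both lie on the same side. They commute in $K^*$.
\end{proof}

The pairing of two classes need not be graded symmetric.

\subsection{The contraction formula}
Let $S$ be a commutative ring with an action of $\G$. By a \emph{character} we mean an equivariant homomorphism $\chi\colon H\to S^\times$ such that the elements $\chi(h)-1$ generate a nilpotent ideal. Put $\bar\chi:=\chi^{-1}$. If $W$ is an $S$-module with a semilinear action of $\G$, let $W(\chi)$ be $W$ with $H$ acting through $\chi$. When multiplying classes with such coefficients we take tensor products over $S$, so that $W(\chi)$ and $W'(\chi')$ give $(W\otimes_SW')(\chi\chi')$.

Let $A_\chi:=S\otimes_{\Z F}I$, where $\Z F$ maps to $S$ through $\chi$. It is a free $S$-module on $\xi_1,\ldots,\xi_{2g}$. The group $\G$ acts on it semilinearly, by the image of the Magnus matrix. The cocycle $y\mapsto1\otimes(y-1)$ is $\G$-invariant. We denote it, and its class in $K^1(A_\chi(\chi))$, by $u_\chi$.

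We have $Z^1(W(\chi))=\Hom_S(A_\chi,W)$. By Lemma~\ref{lemma:acyclic}, the inclusion of this group, placed in degree one, into $C^{\geq1}(W(\chi))$ is a quasi-isomorphism. In other words,
\begin{equation}\label{eqn:iso}
H^{n-1}(\G;\Hom_S(A_\chi,W))\longrightarrow K^n(W(\chi)),\qquad b\longmapsto\ev(u_\chi b),
\end{equation}
is an isomorphism, where $\ev$ denotes evaluation of homomorphisms.

For the trivial character and $S=\Z$ we have $A_\chi=H$, and we write $u\in K^1(H)$ for $u_\chi$. Let $q_2\colon I/I^3\to H\otimes H$ be the additive map which kills the $x_i-1$ and is the canonical isomorphism on $I^2/I^3$. Then $u\cup u=-\delta q_2$, so
\begin{equation}\label{eqn:symplectic}
\langle u,u\rangle=q_2(\zeta-1)=\sum_{j=1}^g(h_{2j-1}\otimes h_{2j}-h_{2j}\otimes h_{2j-1}).
\end{equation}
For any $\chi$, the invariant tensor $\langle u_{\bar\chi},u_\chi\rangle\in A_{\bar\chi}\otimes_SA_\chi$ reduces to \eqref{eqn:symplectic} modulo a nilpotent ideal, so its matrix is invertible. Hence there is a unique $S$-linear map $c_\chi\colon A_\chi\otimes_SA_{\bar\chi}\to S$ such that
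\begin{equation}\label{eqn:inverse}
(c_\chi\otimes\id)\bigl(\xi\otimes\langle u_{\bar\chi},u_\chi\rangle\bigr)=\xi\qquad\text{for all }\xi\in A_\chi .
\end{equation}
By uniqueness, $c_\chi$ is equivariant and compatible with change of rings. For the trivial character it is $\omega$.

\begin{lemma}\label{lemma:contraction}
For $\beta\in K^*(W(\chi))$ we have $\beta=c_\chi\bigl(u_\chi\,\langle u_{\bar\chi},\beta\rangle\bigr)$. Consequently, for $\alpha\in K^*(W'(\bar\chi))$,
\[
\langle\alpha,\beta\rangle=c_\chi\bigl(\langle\alpha,u_\chi\rangle\,\langle u_{\bar\chi},\beta\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Write $\beta=\ev(u_\chi b)$ by \eqref{eqn:iso}. Then $\langle u_{\bar\chi},\beta\rangle=\ev(\langle u_{\bar\chi},u_\chi\rangle b)$, and \eqref{eqn:inverse} gives the first formula. Pairing it with $\alpha$ gives the second.
\end{proof}

\begin{definition}
The \emph{twisted Euler class} of $\chi$ is $e_\chi:=c_\chi(u_\chi u_{\bar\chi})\in K^2(S)$. We put $e:=\omega(uu)\in K^2(\Z)$ and
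\[
\kappa_s:=\langle u^s\rangle\in H^{s-2}(\G;H^{\otimes s})\quad(s\geq2),\qquad
\tilde e_j:=\langle e^{j+1}\rangle\in H^{2j}(\G;\Z)\quad(j\geq1).
\]
\end{definition}

If $\iota\colon S\to S'$ is an equivariant ring homomorphism, then $e_{\iota\chi}=\iota_*e_\chi$. By Lemma~\ref{lemma:symmetric} and \eqref{eqn:symplectic}, a transposition of two tensor factors sends $\kappa_s$ to $-\kappa_s$.

\begin{lemma}\label{lemma:Johnson}
Rationally, $\kappa_3=\pm\tau$. For $s,s'\geq3$, contracting one tensor factor of $\kappa_s$ with one of $\kappa_{s'}$ in $\kappa_s\cup\kappa_{s'}$ gives $\pm\kappa_{s+s'-2}$.
\end{lemma}

\begin{proof}
Since $u\cup u=-\delta q_2$, the class $uu$ is represented in the total complex by $\pm(\phi\mapsto\phi q_2-q_2)$. This crossed homomorphism has values in $Z^1(H\otimes H)=\Hom(H,H\otimes H)$ and factors through $\G_3$. Its value on $D\in\D_2(H)$ is $\pm D$. By \eqref{eqn:symplectic}, $\kappa_3=\langle u,uu\rangle$ is its class, after $H^*$ is identified with $H$. The first claim now follows from Lemma~\ref{lemma:unique}. The second is Lemma~\ref{lemma:contraction} for $\alpha=u^{s-1}$ and $\beta=u^{s'-1}$.
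\end{proof}

\section{Relations among the classes}\label{sec:relations}
\subsection{Relations among twisted Euler classes}
The first relation holds over any ring $S$ as above.

\begin{theorem}\label{theorem:theta}
Let $\chi_1,\chi_2,\chi_3\colon H\to S^\times$ be characters with $\chi_1\chi_2\chi_3=1$. Then for every $n\geq0$,
\[
\langle u^ne_{\chi_1}e_{\chi_2}\rangle=\langle u^ne_{\chi_1}e_{\chi_3}\rangle\quad\text{in }H^{n+2}(\G;H^{\otimes n}\otimes S).
\]
\end{theorem}

For a prime $p$, put $R_p:=\Fp[H/p^2H]$. Its augmentation ideal is nilpotent. So $R_p$ is a quotient of $\widehat R$, and $h\mapsto t^h$ is a character. The maps $d$ and $\m_a$ descend to $R_p\to H\otimes R_p$ and $R_p\to H^{\otimes a}\otimes\Fp$. We keep the name $\lambda$ for the reduction of $\lambda$, and for its class in $H^1(\G;H\otimes R_p)$.

\begin{theorem}\label{theorem:Euler}
There is a sign $\epsilon$, independent of $p$, such that the character $\chi\colon h\mapsto t^h$ of $R_p$ satisfies
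\[
e_\chi=\epsilon\,\omega(u\lambda)\quad\text{in }K^2(R_p).
\]
Moreover $e=\epsilon\,\omega(uT_1)$ in $K^2(\Q)$.
\end{theorem}

\subsection{Relations among traces}
Let $W$ be a $\G$-module and $y\in H^2(\G;H\otimes H\otimes W)$. For $n\geq0$, let
\[
P_n(y)\in H^{n+2}(\G;H^{\otimes n}\otimes W)
\]
be obtained from $\kappa_{n+2}\cup y$ by contracting the last two tensor factors of $\kappa_{n+2}$, in order, with the two displayed factors $H$ of $y$. This operation is natural in $W$. If $\sigma$ exchanges the two factors $H$, then
\begin{equation}\label{eqn:skew}
P_n(\sigma y)=-P_n(y).
\end{equation}
By \eqref{eqn:symplectic}, $P_0(y)=\pm\omega(y)$. We apply $P_n$ to $T_a\cup T_b$ using the first tensor factor of $T_a$ and the first tensor factor of $T_b$.

\begin{theorem}\label{theorem:vanishing}
For $n\geq0$, $a\geq1$ and $b\geq2$, the class
\[
P_n(T_a\cup T_b)\in H^{n+2}(\G;H^{\otimes(n+a+b-2)})
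\]
vanishes modulo every odd prime. Hence it vanishes rationally.
\end{theorem}

\begin{remark}
The following explains why we work modulo primes; it is not used in the proofs. On a 2-cycle of $\HC_{g,1}[2]$, the class $\omega(\lambda\cup\lambda)$ takes a value $\Phi(t_1,t_2)$, which is a power series in two sets of variables. Theorems~\ref{theorem:theta} and~\ref{theorem:Euler} lead to the equation $\Phi(t_1,t_2)=\Phi(t_1,t_1^{-1}t_2^{-1})$. Over $\Q$ it has the solutions $\omega(\log t_1,\log t_2)^{2k}$, on which $\tilde t_{2k+1}$ would be nonzero. These series have unbounded denominators, while $\Phi$ is integral.
\end{remark}

\begin{remark}
We do not determine the kernel on all of $H^*(\h)^{\Sp}$. The abelianization of $\h$ is larger than $V$ \cite{CKV}, and a class outside the image of $\rho^*$ gives a nonzero homomorphism $\HC_{g,1}\to\Q$ \cite{MS}. We also leave open whether $\tilde e_1$ is proportional to the signature class on $\HC_{g,1}$, as $e_1$ is on $\M_{g,1}$.
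\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theorem:theta}]
Write $u_i$, $\bar u_i$ and $c_i$ for $u_{\chi_i}$, $u_{\bar\chi_i}$ and $c_{\chi_i}$. The map $c_i$ always contracts the coefficients of $u_i$ with those of $\bar u_i$. By Lemma~\ref{lemma:symmetric},
\[
\langle u^ne_{\chi_1}e_{\chi_2}\rangle=c_1c_2\langle u^nu_1\bar u_1u_2\bar u_2\rangle=-c_1c_2\langle u^nu_1u_2,\bar u_1\bar u_2\rangle .
\]
The group $H$ acts on the coefficients of $\bar u_1\bar u_2$ through $\bar\chi_1\bar\chi_2=\chi_3$. Apply Lemma~\ref{lemma:contraction} with this character, and use $\langle\bar u_3\bar u_1\bar u_2\rangle=\langle\bar u_1\bar u_2\bar u_3\rangle$. We obtain
\[
\langle u^ne_{\chi_1}e_{\chi_2}\rangle=-c_1c_2c_3\bigl(\langle u^nu_1u_2u_3\rangle\,\langle\bar u_1\bar u_2\bar u_3\rangle\bigr).
\]
Exchanging the indices $2$ and $3$ changes the sign of both brackets on the right, by Lemma~\ref{lemma:symmetric}. So it leaves the right side unchanged.
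\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Euler}]
Lemma~\ref{lemma:contraction} for the trivial character gives $e_\chi=\omega(u\,\langle u,e_\chi\rangle)$. So for the first claim it suffices to show
\begin{equation}\label{eqn:lambda}
\langle u,e_\chi\rangle=\epsilon\lambda .
\end{equation}
By \eqref{eqn:iso}, we have $uu_\chi=\ev(u_\chi b)$ for a class $b\in H^1(\G;\Hom_{R_p}(A_\chi,H\otimes A_\chi))$. Write $\langle u_{\bar\chi},u_\chi\rangle=\sum_i\xi^i\otimes\xi_i$ with $\xi^i\in A_{\bar\chi}$. Then $c_\chi(\xi_j\otimes\xi^i)=\delta_{ij}$ by \eqref{eqn:inverse}. Using Lemma~\ref{lemma:symmetric},
\[
\langle u,e_\chi\rangle=c_\chi\langle uu_\chi u_{\bar\chi}\rangle=c_\chi\langle u_{\bar\chi},uu_\chi\rangle=\sum_ic_\chi\bigl(b(\xi_i)\otimes\xi^i\bigr).
\]
Thus $\langle u,e_\chi\rangle$ is the image of $b$ under the matrix trace $\Hom_{R_p}(A_\chi,H\otimes A_\chi)\to H\otimes R_p$.

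To compute $b$, define the additive map
\[
\nabla\colon A_\chi\to H\otimes A_\chi,\qquad\nabla\Bigl(\sum_if_i\xi_i\Bigr)=\sum_i(df_i)\,\xi_i .
\]
It satisfies $\nabla(t^h\xi)=t^h\nabla\xi+h\otimes t^h\xi$. Let $q:=\nabla\circ u_\chi\in C^1((H\otimes A_\chi)(\chi))$. For $x,y\in F$, with $h$ the homology class of $x$, we have $u_\chi(xy)=u_\chi(x)+t^hu_\chi(y)$. Therefore
\[
\delta q(x,y)=t^hq(y)-q(xy)+q(x)=-h\otimes t^hu_\chi(y)=-(u\cup u_\chi)(x,y).
\]
So $uu_\chi$ is represented in the total complex, up to sign, by
\[
\phi\longmapsto q-\phi q=(\nabla-\phi\nabla\phi^{-1})\circ u_\chi .
\]
The map $\nabla-\phi\nabla\phi^{-1}$ is $R_p$-linear, since both terms satisfy the same Leibniz rule. Hence $b$ is represented by $\phi\mapsto\epsilon(\nabla-\phi\nabla\phi^{-1})$, where $\epsilon$ depends only on the sign conventions for double complexes. Now
\[
(\nabla-\phi\nabla\phi^{-1})(\phi\xi_j)=\nabla(\phi\xi_j)=\sum_idr_{ij}(\phi)\,\xi_i .
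\]
So this map has the matrix $dr(\phi)\,r(\phi)^{-1}$, whose trace is $J(\phi)^{-1}dJ(\phi)$. This proves \eqref{eqn:lambda}.

Applying the augmentation $R_p\to\Fp$ to \eqref{eqn:lambda} shows that $\langle u,e\rangle-\epsilon T_1\in H^1(\G;H)$ vanishes modulo every prime. It vanishes rationally by Lemma~\ref{lemma:primes}. The second claim follows, since $e=\omega(u\,\langle u,e\rangle)$.
\end{proof}

For Theorem~\ref{theorem:vanishing} we need two classical properties of logarithmic derivatives~\cite{Ca}. Let $\pi\colon R_p\to\Fp[H/pH]$ be the projection. Define the \emph{Cartier operator} to be the equivariant linear map
\[
\Car\colon R_p\to\Fp[H/pH],\qquad\Car(t^{ph})=t^h,\qquad\Car(t^h)=0\ \text{ if }h\notin pH .
\]

\begin{lemma}\label{lemma:Cartier}
Let $f\in R_p^\times$, and write $f^{-1}df=\sum_{h\in H/p^2H}\alpha_h\otimes t^h$ with $\alpha_h\in H/pH$.
\begin{enumerate}
\item If $h\not\equiv0$ modulo $p$, then $\alpha_h$ is a multiple of $h$ modulo $p$.
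\item We have $(\id\otimes\Car)(f^{-1}df)=(\id\otimes\pi)(f^{-1}df)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=\sum_ih_i\otimes\partial_i$. The $\partial_i$ are commuting derivations, so $\partial_i(f^{-1}\partial_jf)=\partial_j(f^{-1}\partial_if)$. Comparing coefficients of $t^h$ gives $h\wedge\alpha_h=0$ in $\Lambda^2(H/pH)$, which is~(1).

For (2), lift $f$ to $\tilde f\in\Z H$, and let $\varphi$ be the ring endomorphism $t^h\mapsto t^{ph}$ of $\Z H$. Then $\tilde f^p=\varphi(\tilde f)+pw$ for some $w\in\Z H$, and $\partial_i\varphi=p\varphi\partial_i$. Apply $\partial_i$, divide by $p$, and reduce to $R_p$. This gives
\[
f^{p-1}\partial_if=(\partial_if)^p+\partial_iw .
\]
By the definition of $\Car$, we have $\Car\partial_i=0$ and $\Car(f_1^pf_2)=\pi(f_1)\Car(f_2)$ for $f_1,f_2\in R_p$. Therefore
\[
\Car(f^{-1}\partial_if)=\pi(f^{-1})\,\Car(f^{p-1}\partial_if)=\pi(f^{-1}\partial_if).\qedhere
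\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:vanishing}]
Fix an odd prime $p$ and put $S:=R_p\otimes R_p$. Define equivariant ring homomorphisms $\iota_1,\iota_2,\iota_3\colon R_p\to S$ by
\[
\iota_1(t^h)=t^h\otimes1,\qquad\iota_2(t^h)=1\otimes t^h,\qquad\iota_3(t^h)=t^{-h}\otimes t^{-h}.
\]
The characters $\chi_j(h):=\iota_j(t^h)$ have product $1$. Theorem~\ref{theorem:Euler} gives $e_{\chi_j}=\epsilon\,\omega(u\cdot\iota_j\lambda)$. For $j=2,3$, put
\[
y_j:=\iota_1\lambda\cup\iota_j\lambda\in H^2(\G;H\otimes H\otimes S).
\]
By bilinearity of the pairing, $\langle u^ne_{\chi_1}e_{\chi_j}\rangle=-P_n(y_j)$. So Theorem~\ref{theorem:theta} says that
\begin{equation}\label{eqn:key}
P_n(y_2)=P_n(y_3).
\end{equation}
Modulo $p$, the maps $\m_i$ factor through $\pi$. So we have an equivariant linear map
\[
\Psi:=(\m_{a-1}\circ\Car)\otimes\m_{b-1}\colon S\longrightarrow H^{\otimes(a-1)}\otimes H^{\otimes(b-1)}\otimes\Fp .
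\]
We apply it to both sides of \eqref{eqn:key}.

By Lemma~\ref{lemma:Cartier}(2), $\m_{a-1}\circ\Car$ and $\m_{a-1}$ have the same effect on the values of $\lambda$. Hence $\Psi y_2$ is the reduction of $T_a\cup T_b$ modulo $p$.

Next we show that $(1-\sigma)\Psi y_3=0$. Let $\phi,\phi'\in\G$. Both
\[
\lambda(\phi)=\sum_h\alpha_h\otimes t^h\qquad\text{and}\qquad\phi\lambda(\phi')=\sum_{h'}\beta_{h'}\otimes t^{h'}
\]
are logarithmic derivatives of units of $R_p$, namely of $J(\phi)$ and $\phi J(\phi')$. The standard cocycle for $\Psi y_3$ takes on $(\phi,\phi')$ the value
\[
\sum_{h,h'}\alpha_h\otimes\beta_{h'}\otimes\m_{a-1}\Car(t^{h-h'})\otimes(-h')^{\otimes(b-1)} .
\]
The third factor vanishes unless $h\equiv h'$ modulo $p$. Since $b\geq2$, the fourth vanishes unless $h'\not\equiv0$ modulo $p$. In each remaining term, $\alpha_h$ and $\beta_{h'}$ are multiples of the same vector, by Lemma~\ref{lemma:Cartier}(1). So every term is fixed by $\sigma$, as claimed.

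By \eqref{eqn:key} and \eqref{eqn:skew}, we now have modulo $p$
\[
2P_n(T_a\cup T_b)=2P_n(\Psi y_2)=2P_n(\Psi y_3)=P_n\bigl((1-\sigma)\Psi y_3\bigr)=0 .
\]
Since $p$ is odd, $P_n(T_a\cup T_b)$ vanishes modulo $p$. The rational statement follows from Lemma~\ref{lemma:primes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:conjecture}]
By Lemma~\ref{lemma:trace}, the single contraction of $\tr_a\cup\tr_b$ is a rational multiple of $P_0(T_a\cup T_b)$. It is zero on $\G$ by Theorem~\ref{theorem:vanishing}. For $a=b=2k+1$, contracting the remaining $2k$ pairs of factors gives $\tilde t_{2k+1}=0$ on $\G$. The classes on the other groups in~\eqref{eqn:groups} are pulled back from $\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:image}]
We work rationally. Consider a complete contraction of a cup product of classes $\kappa_s$ with $s\geq3$ and $T_a$ with $a\geq3$ odd. Record it by a graph which has a white vertex of valence $s$ for each $\kappa_s$, a black vertex of valence $a$ for each $T_a$, and an edge for each contraction. The graph determines the class up to sign. By Lemmas~\ref{lemma:trace} and~\ref{lemma:Johnson}, the image of $\rho^*$ is spanned by such classes, and $\rho^*(\mathcal J)$ by classes of graphs having a black vertex.

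By Lemma~\ref{lemma:Johnson}, an edge between two distinct white vertices can be collapsed. So we may assume that there is no such edge.

Suppose that there is a black vertex $v$, of valence $b\geq3$, and choose an edge at $v$. If this edge is a loop, the class is zero because $T_b$ is symmetric. If it ends at another black vertex, the class is zero by Theorem~\ref{theorem:vanishing} with $n=0$. Otherwise it ends at a white vertex $w$, of valence $s\geq3$. Choose a second edge at $w$. There are three cases.
\begin{enumerate}
\item It ends at $v$. The class is zero because $\kappa_s$ is alternating and $T_b$ is symmetric.
\item It ends at another black vertex, of valence $a$. The class is a contraction of a product with the factor $P_{s-2}(T_a\cup T_b)=0$.
\item It is a loop at $w$. By Theorem~\ref{theorem:Euler}, contracting this loop turns $\kappa_s$ into $\pm\langle u^{s-2},e\rangle=\pm\omega(\kappa_{s-1}\cup T_1)$. So the class is a contraction of a product with the factor $P_{s-3}(T_1\cup T_b)=0$.
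\end{enumerate}
This proves $\rho^*(\mathcal J)=0$.

If there is no black vertex, each component is a single white vertex with $j+1\geq2$ loops, whose class is $\pm\tilde e_j$. Conversely $\tilde e_j$ lies in the image of $\rho^*$, since $\kappa_{2j+2}$ is a contraction of a power of $\tau$, up to sign. So the $\tilde e_j$ generate the image.

Let $\Gamma$ be one of the groups in~\eqref{eqn:groups}, and let $E(\Gamma)\subset H^*(\Gamma;\Q)$ be the image of $\rho^*$. The polynomial algebra with one generator in each degree $2j$ maps onto $E(\Gamma)$. By Theorem~\ref{theorem:KM}, $E(\Gamma)$ maps onto the subalgebra of $H^*(\M_{g,1};\Q)$ generated by the $e_j$. In a fixed range of degrees and for large $g$, this subalgebra has the same dimensions as the polynomial algebra. So both surjections are isomorphisms in that range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sharp}]
Let $E\subset S^aH_\Q\otimes S^bH_\Q$ be the image of $H_2(\HC_{g,1}[2];\Q)$. It lies in the kernel of the contraction by Theorem~\ref{theorem:conjecture}, and in $\Lambda^2S^aH_\Q$ if $a=b$. It is invariant under $\Sp$, hence under $\Sp(H_\Q)$.

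Boundary connected sum gives a homomorphism $\HC_{2,1}\times\HC_{2,1}\to\HC_{g,1}$, whose factors involve $x_1,\ldots,x_4$ and $x_5,\ldots,x_8$ respectively. Apply Theorem~\ref{theorem:GL} and the rational surjectivity of the traces in genus two. We obtain commuting elements $M\in\HC_{g,1}[a+1]$ and $N\in\HC_{g,1}[b+1]$ such that $\tr_a(M)$ and $\tr_b(N)$ are nonzero multiples of $h_1^a$ and $h_5^b$. On the torus defined by $M$ and $N$, the class $\tr_a\cup\tr_b$ has the value
\[
\tr_a(M)\otimes\tr_b(N)-\tr_a(N)\otimes\tr_b(M).
\]
If $a<b$, then $\tr_a(N)=0$, so $h_1^a\otimes h_5^b\in E$. If $a=b$, then $h_1^a\wedge h_5^a\in E$.

Let $U\subset H_\Q$ be the isotropic plane spanned by $h_1$ and $h_5$. Every element of $\mathrm{GL}(U)$ extends to $\Sp(H_\Q)$, and the $\mathrm{GL}(U)$-orbit of $h_1^a\otimes h_5^b$ spans $S^aU\otimes S^bU$. The kernel of the contraction consists of the traceless tensors in $S^aH_\Q\otimes S^bH_\Q$. By Weyl's construction \cite[Section~17.3]{FH}, it is the sum of the irreducible modules with highest weights $(a+b-i,i)$, $0\leq i\leq a$, and each of them meets $S^aU\otimes S^bU$ nontrivially. So $h_1^a\otimes h_5^b$ generates this kernel. For $a=b$, antisymmetrizing shows that $h_1^a\wedge h_5^a$ generates its intersection with $\Lambda^2S^aH_\Q$.
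\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:secondary}]
Put $a=2k+1$. By Theorem~\ref{theorem:conjecture}, $-z_k$ is the coboundary of a function on $\G$. Let $\nu_k$ be its pullback to $\HC_{g,1}$. It satisfies the stated equation. Since $\nu_k(1)=0$, it vanishes on the kernel $\bigcap_m\HC_{g,1}[m]$ of the map to $\G$. The cocycle $z_k$ vanishes when one argument lies in $\HC_{g,1}[a+2]$. So for $N\in\HC_{g,1}[a+2]$ and any $M$,
\begin{equation}\label{eqn:additive}
\nu_k(M)+\nu_k(N)=\nu_k(MN)=\nu_k(MNM^{-1})+\nu_k(M).
\end{equation}
This gives additivity and conjugation invariance.

Let $m\geq a+2$, and suppose that $\tilde t_a$ vanishes on $\G_m$. By Theorem~\ref{theorem:GL}, $\Gamma:=\Ker\{\G_m\to\Sp\}$ is finitely generated, torsion-free and nilpotent. A symplectic expansion of $F$, which exists by \cite[Lemma~2.16]{Ma}, identifies the Malcev Lie algebra of $\Gamma$ with $\mathfrak n:=\h/\h_{\geq m-1}$, compatibly with the graded quotients in Theorem~\ref{theorem:GL}; see \cite{Mo08,MS}. Nomizu's theorem~\cite{No} gives a ring isomorphism $H^*(\Gamma;\Q)\cong H^*(\mathfrak n)$. Under it, $\tr_a$ becomes a linear map $\mathfrak n\to S^aH_\Q$ which equals $\Tr_a$ in degree $a$ and vanishes in higher degrees. So $t_a$ is the component of weight $2a$ of the class corresponding to $\tilde t_a$. Hence $t_a=0$ in $H^2(\mathfrak n)$, and so in $H^2(\h)$.

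Thus if $t_a\neq0$, then $\tilde t_a\neq0$ on $\G_m$ for all $m\geq a+2$. If $\nu_k$ vanished on $\HC_{g,1}[m]$ for such an $m$, then by \eqref{eqn:additive} it would descend to $\G_m$, and $z_k$ would be a coboundary there. So $\nu_k$ is nonzero on every term of the filtration.
\end{proof}

\begin{thebibliography}{AKKN}

\bibitem[AKKN]{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, \emph{The Goldman--Turaev Lie bialgebra and the Kashiwara--Vergne problem in higher genera}, arXiv:1804.09566.

\bibitem[Ca]{Ca} P. Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[CHKV]{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. \textbf{91} (2016), 751--806.

\bibitem[CKV]{CKV} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$}, J. Topol. \textbf{6} (2013), 119--153.

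\bibitem[CV]{CV} J. Conant and K. Vogtmann, \emph{Morita classes in the homology of automorphism groups of free groups}, Geom. Topol. \textbf{8} (2004), 1471--1499.

\bibitem[Fr]{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. \textbf{73} (2005), 173--203.

\bibitem[Go]{Go} M. Goussarov, \emph{Finite type invariants and $n$-equivalence of 3-manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 517--522.

\bibitem[Gr]{Gr} J. Gray, \emph{On the homology of automorphism groups of free groups}, Ph.D. thesis, University of Tennessee, 2011.

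\bibitem[Hab]{Habi} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem[Har]{Har} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985), 215--249.

\bibitem[Ka]{Ka} N. Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.

\bibitem[KM]{KM} N. Kawazumi and S. Morita, \emph{The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes}, Math. Res. Lett. \textbf{3} (1996), 629--641.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[Le]{L01} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. \textbf{1} (2001), 243--270.

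\bibitem[Ma]{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

\bibitem[MS]{MS} G. Massuyeau and T. Sakasai, \emph{Morita's trace maps on the group of homology cobordisms}, J. Topol. Anal. \textbf{12} (2020), 775--818.

\bibitem[Mi]{Mi} E. Y. Miller, \emph{The homology of the mapping class group}, J. Differential Geom. \textbf{24} (1986), 1--14.

\bibitem[Mo87]{Mo87} S. Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. \textbf{90} (1987), 551--577.

\bibitem[Mo93]{Mo93} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. \textbf{70} (1993), 699--726.

\bibitem[Mo99]{Mo99} S. Morita, \emph{Structure of the mapping class groups of surfaces: a survey and a prospect}, Geom. Topol. Monogr. \textbf{2} (1999), 349--406.

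\bibitem[Mo06]{Mo06} S. Morita, \emph{Cohomological structure of the mapping class group and beyond}, Proc. Sympos. Pure Math. \textbf{74} (2006), 329--354; arXiv:math/0507308.

\bibitem[Mo08]{Mo08} S. Morita, \emph{Symplectic automorphism groups of nilpotent quotients of fundamental groups of surfaces}, Adv. Stud. Pure Math. \textbf{52} (2008), 443--468.

\bibitem[No]{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

\bibitem[Sa]{Sa} T. Sakasai, \emph{The symplecticness of the Magnus representation for homology cobordisms of surfaces}, Bull. Austral. Math. Soc. \textbf{76} (2007), 421--431.

\bibitem[So]{So} M. Song, \emph{Homology cobordism group of homology cylinders and invariants related to lower central series}, arXiv:2012.13165.

\bibitem[Sta]{Sta} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

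\bibitem[Ste]{Ste} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. \textbf{48} (1947), 290--320.

\end{thebibliography}

\end{document}
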